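\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tN}{\widetilde N}
\newcommand{\td}{\tilde d}
\newcommand{\tu}{\tilde u}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Echolocation on arbitrary planar drums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that one can hear almost every point at which a planar drum is struck. Outside a locally finite union of points and analytic arcs, the Dirichlet pointwise Weyl counting function determines the point up to isometry. We assume no smoothness, convexity, simple connectivity, or simplicity of the spectrum. The proof also shows that the unlabeled set of these functions determines the drum. For simply connected analytic domains, we prove that the Dirichlet or Neumann spectral data at any one boundary point determine both the domain and the point.
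\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded connected open set. Unless stated otherwise, the Laplacian carries the Dirichlet condition, with form domain $H^1_0(\Omega)$. Choose a real orthonormal eigenbasis, $-\Delta e_j=\lambda_j^2e_j$, with $0<\lambda_1<\lambda_2\leq\cdots$. The sound produced by striking $\Omega$ at $x$ is encoded by the pointwise Weyl counting function
\[
 N_x(\lambda)=\sum_{\lambda_j\leq\lambda}|e_j(x)|^2 .
\]
Points $x,y\in\Omega$ are \emph{cospectral} when $N_x=N_y$. They are \emph{similar} when a Euclidean isometry preserving $\Omega$ sends $x$ to $y$.

Deleting a closed polar set, such as a point, changes no eigenfunction but may destroy a symmetry. We therefore call $\Omega$ a \emph{drum} if $B\setminus\Omega$ is nonpolar for every disk $B$ centered on $\partial\Omega$. This is regularity in capacity \cite{ABE12}, and it is only a normalization: every bounded domain becomes a drum, with the same eigenfunctions, after a polar set is added to it. A drum is \emph{radial} if it is a disk or a concentric annulus.

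Wyman and Xi \cite{WX23} posed the echolocation problem, which asks whether cospectral points must be similar. For planar domains this is the question whether one can hear where a drum is struck. They proved a positive result for generic metrics on closed manifolds, and in the plane they treated disks and rectangles. Dixon, Miah, Safronov, Snyder, Vakaryuk, and Wyman \cite{DMS26} added the equilateral and right isosceles triangles, and found a cospectral, non-similar pair in the $30$--$60$--$90$ triangle. Fan, Kong, and Xi \cite{FKX26} explained this pair by a hidden symmetry and constructed further counterexamples, both planar and closed. Kratz and Langford \cite{KL26} study a related question for Brownian exit times.

These counterexamples leave open how much of a drum can be ambiguous. Our main result shows that on every drum the ambiguous set is at most one-dimensional.

\begin{theorem}[Echolocation almost everywhere]\label{thm:main}
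Let $\Omega$ be a drum. There is a set $X\subset\Omega$, which is a locally finite union in $\Omega$ of points and real-analytic arcs, with the following property. If $x\in\Omega\setminus X$, then every point of $\Omega$ cospectral with $x$ is similar to $x$.
\end{theorem}

Thus echolocation holds on an open dense set of full measure. By \cite{DMS26}, the set $X$ cannot always be taken empty.

The proof compares two possibly different drums. Objects belonging to a second drum $\tO$ carry a tilde, and a \emph{congruence} is a Euclidean isometry taking $\Omega$ onto $\tO$.

\begin{theorem}[Two drums]\label{thm:two}
Let $\Omega,\tO$ be drums, with $\Omega$ not radial. Let $X$ be the set of $x\in\Omega$ for which some $y\in\tO$ satisfies $N_x=\tN_y$ although no congruence sends $x$ to $y$. Then $X$ is a subanalytic subset of $\Omega$ of dimension at most one.
\end{theorem}

In particular, if $\tO$ is not congruent to $\Omega$, then the sound of $\Omega$ at a random point is almost surely produced nowhere on $\tO$. This applies to the isospectral drums of Gordon, Webb, and Wolpert \cite{GWW92}. It also shows that homophonic points, such as those found by Buser, Conway, Doyle, and Semmler \cite{BCDS94}, are exceptional.

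\begin{corollary}[Knocking around]\label{cor:knock}
The set $\{N_x:x\in\Omega\}$ determines a drum $\Omega$ up to congruence.
\end{corollary}

X. Wang, Wyman, and Xi \cite{WWX26} recover a Riemannian metric from the map $x\mapsto N_x$ when the spectrum is simple. Corollary \ref{cor:knock} concerns planar domains only, but it allows arbitrary multiplicities and does not use the positions of the strikes.

The task in Theorem \ref{thm:two} is to exclude a non-isometric analytic map, defined on a small open set, that preserves $N_x$. Such a map preserves the ground state and the distance to the boundary. A local argument shows that it must preserve a family of parallel lines or concentric circles. We then slide one drum over the other along this family. A topological argument produces, for an interval of positions, a region on whose boundary the two ground states agree. This forces a continuous symmetry.

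At the boundary of an analytic domain there are no exceptional points, and a single point determines the whole domain. Let $\Omega$ have smooth boundary and let $p\in\partial\Omega$. Using the eigenbasis for the indicated boundary condition, put
\[
 B_p(\lambda)=\sum_{\lambda_j\leq\lambda}|\partial_ne_j(p)|^2\ \ \text{(Dirichlet)},
 \qquad
 B_p(\lambda)=\sum_{\lambda_j\leq\lambda}|e_j(p)|^2\ \ \text{(Neumann)}.
\]

\begin{theorem}[One point on the rim]\label{thm:rim}
Let $\Omega,\tO$ be bounded planar domains with smooth boundary, both with the Dirichlet condition or both with the Neumann condition. Suppose that $B_p=\widetilde B_q$ for some $p\in\partial\Omega$ and $q\in\partial\tO$. Then there is a Euclidean isometry $g$ with $g(p)=q$ such that $g(\partial\Omega)$ and $\partial\tO$ are tangent to infinite order at $q$. If both domains are simply connected with real-analytic boundary, then $g(\Omega)=\tO$.
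\end{theorem}

This is a planar counterpart of Marchenko's theorem that eigenvalues and norming constants determine a Sturm--Liouville operator \cite{Mar86}. We recover the even Taylor coefficients of the boundary from linear terms of spectral invariants, and the odd ones from quadratic terms. That scheme is familiar from the work of Zelditch \cite{Zel09}, Hezari and Zelditch \cite{HZ21}, and Colin de Verdi\`ere and Guillemin \cite{CG11}. Those papers use eigenvalues alone, under symmetry or nondegeneracy hypotheses. With the data $B_p$ no such hypothesis is needed.

\begin{remark}[Scope]
The proof of Theorem \ref{thm:main} uses both the Dirichlet condition and the dimension. We do not know whether $X$ can contain an arc. For the Neumann condition arcs do occur, since the slit-domain argument of \cite{FKX26} applies to a whole segment of pairs on the axis.
\end{remark}

\subsection*{Structure of the paper}
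Section \ref{sec:audible} extracts geometric quantities from $N_x$. Section \ref{sec:local} contains the local argument and Section \ref{sec:sliding} the sliding argument. Theorems \ref{thm:main} and \ref{thm:two} and Corollary \ref{cor:knock} are deduced in Section \ref{sec:exceptional}. Section \ref{sec:rim}, which is independent of the others, proves Theorem \ref{thm:rim}.

\section{Audible quantities}\label{sec:audible}

Write
\[
 \Pi_\mu(x)=\sum_{\lambda_j=\mu}e_j(x)^2,\qquad u=e_1>0,\qquad
 d(x)=\operatorname{dist}(x,\R^2\setminus\Omega).
\]
The functions $\Pi_\mu$ are real-analytic in $\Omega$, and $N_x=\tN_y$ means that $\Pi_\mu(x)=\widetilde\Pi_\mu(y)$ for all $\mu$. In that case the first jump gives $\lambda_1=\tilde\lambda_1$ and $u(x)=\tu(y)$.

\subsection{The ground state}
We write q.e.\ for ``outside a polar set''. We use two consequences of Kellogg's theorem and the extended maximum principle; see \cite{Ran95}. First, $u$ is bounded and tends to zero at q.e.\ point of $\partial\Omega$. Second, let $W$ be a bounded open set, and let $w$ be a bounded solution of $(\Delta+\lambda_1^2)w=0$ in $W$ that tends to zero at q.e.\ point of $\partial W$. Then $w\in H^1_0(W)$. Indeed, $w$ differs from the Green potential of $\lambda_1^2w$ by a bounded harmonic function with zero boundary limits q.e.

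If moreover $W\subset\Omega$, then the extension of $w$ by zero either vanishes or minimizes the Rayleigh quotient of $\Omega$. Hence
\begin{equation}\label{eq:multiple}
 w\mathbf 1_W\ \text{is a constant multiple of }u .
\end{equation}

\begin{lemma}\label{lem:congruence}
Let $g$ be a Euclidean isometry. If $\tu\circ g$ is a constant multiple of $u$ on a nonempty open subset of $\Omega\cap g^{-1}\tO$, then $g$ is a congruence.
\end{lemma}

\begin{proof}
By analyticity the proportionality holds on a component $W$ of $\Omega\cap g^{-1}\tO$, and the constant is positive. So $u|_W$ tends to zero q.e.\ on $\partial W$, and \eqref{eq:multiple} gives $u=u\mathbf 1_W\in H_0^1(g^{-1}\tO)$. Since $u>0$ on $\Omega$, the set $\Omega\setminus g^{-1}\tO$ is polar. It is therefore empty, because $g^{-1}\tO$ is a drum. The reverse inclusion follows by symmetry.
\end{proof}

A drum with infinitely many symmetries is invariant under all rotations about a point, so it is radial. Thus a non-radial drum admits only finitely many congruences to any given drum.

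\subsection{The distance to the boundary}
Where $d$ is differentiable, the nearest boundary point is unique and equals $p(x)=x-d(x)\nabla d(x)$. Where $d$ is smooth, the differential of $p$ is symmetric, with eigenvalues $0$ and
\[
 b=1-d\,\Delta d .
\]
We have $b\geq0$, because $d\leq|\cdot-p(x)|$ with equality at $x$.

Let $G_m(\rho)=K_0(m\rho)/2\pi\sim(8\pi m\rho)^{-1/2}e^{-m\rho}$ be the fundamental solution of $-\Delta+m^2$. The quantity
\[
 H_m(x)=\int_0^\infty e^{-m^2t}\Bigl(\frac1{4\pi t}-\sum_je^{-t\lambda_j^2}e_j(x)^2\Bigr)\,dt
\]
is determined by $N_x$. The next lemma is a form of the principle of not feeling the boundary \cite{Kac66,vdB89}. We include a proof because our boundaries are arbitrary.

\begin{lemma}\label{lem:distance}
Let $x\in\Omega$ and let $m\to\infty$.
\begin{enumerate}
\item We have $-(2m)^{-1}\log H_m(x)\to d(x)$.
\item Suppose that $d$ is smooth near $x$, and that either $b(x)>0$ or $b\equiv0$ near $x$. Then $H_m(x)/G_m(2d(x))\to b(x)^{1/2}$.
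\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma(z)=G_m(|z-x|)$ and $\cQ(v)=\int_{\R^2}(|\nabla v|^2+m^2v^2)$. We first show that
\begin{equation}\label{eq:variational}
 H_m(x)=\min\{\cQ(v):v\in H^1(\R^2),\ v=\Gamma\text{ q.e. on }\R^2\setminus\Omega\}.
\end{equation}
Choose a smooth bump $\zeta$, radial about $x$ and supported in a small disk, normalized so that $\int\zeta w=w(x)$ for solutions of $(-\Delta+m^2)w=0$ near that disk. Then $F=(-\Delta+m^2)^{-1}\zeta$ equals $\Gamma$ outside the disk. The minimizer $v$ is the $\cQ$-orthogonal projection of $F$ onto $H^1_0(\Omega)^\perp$. It equals $\Gamma$ minus the Dirichlet Green function with pole $x$. Hence $H_m(x)=v(x)=\cQ(v,F)=\cQ(v)$.

(1) Write $d=d(x)$. Cutting off $\Gamma$ inside $B(x,d)$ gives $H_m(x)\leq C_\varepsilon m^2e^{-2m(d-\varepsilon)}$. Conversely, every admissible $v$ is at least $G_m(d+\varepsilon)$ q.e.\ on $B(x,d+\varepsilon)\setminus\Omega$. This set has positive capacity, so $H_m(x)\geq c_\varepsilon G_m(d+\varepsilon)^2$ for $m\geq1$.

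(2) Let $\gamma$ be a short smooth arc tangent to $\partial B(x,d)$ at $p=p(x)$, with curvature $\kappa<1/d$ at $p$, measured towards $x$. Let $(s,t)$ be normal coordinates along $\gamma$, centered at $p$, with $t>0$ on the side of $x$. Since
\[
 |\gamma(s)-x|=d+\frac{1-d\kappa}{2d}\,s^2+O(s^3),
\]
Laplace's method gives
\[
 I_m:=2m\int_\gamma\Gamma^2\,ds\sim(1-d\kappa)^{-1/2}G_m(2d).
\]

Suppose that $\R^2\setminus\Omega\subset\{t\leq0\}$ near $p$. Take a cutoff $\chi$ supported near $p$ and equal to one on a smaller neighborhood. Since $p$ is the unique nearest point, there is a smooth bounded $\eta$ that vanishes near $\overline{B(x,d)}$ and equals one near infinity and on $\operatorname{supp}(1-\chi)\setminus\Omega$. The function
\[
 v=\chi\,\Gamma(s,-|t|)+(1-\chi)\eta\,\Gamma
\]
is admissible in \eqref{eq:variational}. Its energy concentrates at $p$, and each side of $\gamma$ contributes $(1+o(1))I_m/2$. Hence $H_m(x)\leq(1+o(1))I_m$.

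Suppose that $\gamma\subset\partial\Omega$. On each normal segment,
\[
 \int_{-\delta}^{\delta}(v_t^2+m^2v^2)\,dt\geq2m\tanh(m\delta)\,v(s,0)^2 .
\]
The area element is $(1+O(\delta))\,ds\,dt$. Letting $m\to\infty$ and then $\delta\to0$ gives $H_m(x)\geq(1-o(1))I_m$.

If $b(x)>0$, the points $p(z)$ with $z$ near $x$ form a smooth arc $\gamma\subset\partial\Omega$ with $1-d\kappa=1/b(x)$. The segments from $z$ to $p(z)$ fill a one-sided collar of $\gamma$ in $\Omega$. So both bounds apply.

If $b\equiv0$ near $x$, then $p(z)=p$ is constant. The disks $B(z,|z-p|)\subset\Omega$ cover a small sector at $p$ of opening greater than $\pi$, centered on the direction of $x$. The upper bound then applies with every $\kappa<0$, and we let $\kappa\to-\infty$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $\Omega$ is not radial, then two of the functions $\Pi_\mu$ have independent gradients on a dense open subset of $\Omega$.
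\end{lemma}

\begin{proof}
Otherwise, by analyticity, every $\nabla\Pi_\mu$ is parallel to $\nabla u$ everywhere. Work near a point where $\nabla u\neq0$. There $N_x$ is constant on the level arcs of $u$, so $d$ is a function of $u$ by Lemma \ref{lem:distance}. As $|\nabla d|=1$ almost everywhere, $|\nabla u|$ is also a function of $u$. Since $\Delta u=-\lambda_1^2u$, the level arcs are parallel and each has constant curvature. So $u$ is locally invariant under a one-parameter group of isometries. Lemma \ref{lem:congruence} then gives infinitely many symmetries, a contradiction.
\end{proof}

\section{Maps preserving the local spectral data}\label{sec:local}

In this section and the next, $\Omega$ is not radial. A \emph{matching} is an analytic diffeomorphism $\varphi$ from a connected open set $U\subset\Omega$ onto an open subset of $\tO$ such that $\tN_{\varphi(x)}=N_x$ on $U$. If a matching exists, then $\tO$ is not radial either, by Lemma \ref{lem:rank}. Every matching satisfies
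\[
 \tu\circ\varphi=u,\qquad \td\circ\varphi=d .
\]
A matching that is not an isometry is, by analyticity, not an isometry on any open subset.

Call a function $r$ \emph{elementary} if it is of one of two kinds: $r=|x-O|$ for some center $O$, or $r$ is affine with $|\nabla r|=1$.

\begin{lemma}\label{lem:elementary}
Let $\varphi:U\to\tO$ be a non-isometric matching. Near each point of a dense open subset of $U$, there are elementary functions $r,\tilde r$ of the same kind such that $\tilde r\circ\varphi=r$ and $d=\pm r+\mathrm{const}$.
\end{lemma}

\begin{proof}
\emph{Step 1: $d$ is analytic on a dense open subset of $U$.} The quadratic form
\[
 q_x(\xi)=|(D\varphi(x)^{T})^{-1}\xi|^2-|\xi|^2
\]
depends analytically on $x$ and is not identically zero. On a dense open set it has locally constant nonzero rank. There its unit null vectors are locally given by at most four disjoint analytic vector fields.

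Both $d$ and $\td$ have unit gradient wherever they are differentiable, so $\nabla d(x)$ is a unit null vector of $q_x$. Moreover $\nabla d=(x-p(x))/d(x)$ is continuous on the set where it exists. Near any point of differentiability in our dense open set, $\nabla d$ therefore agrees almost everywhere with a single analytic field. Since $d$ is Lipschitz, it is analytic there.

\emph{Step 2: the level curves.} Work where $d$, and hence $\td$, is analytic. Lemma \ref{lem:distance}(2) applies on a dense set on both sides, and gives $(\Delta\td)\circ\varphi=\Delta d$. If $\Delta d\equiv0$ locally, then $d$ and $\td$ are affine and we are done.

Otherwise restrict to the set where $\Delta d\ne0$, and put
\[
 t=d,\qquad s=\frac1{\Delta d}-d,\qquad \rho=s+t .
\]
Here $\rho$ is the signed radius of curvature of the level curves of $d$, and $s$ is constant along their common normal lines. If $s$ is locally constant, then $|d+s|$ and $|\td+s|$ are distances to points, and we are done. It remains to rule out an open set on which $\nabla s\neq0$.

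\emph{Step 3: variable curvature is impossible.} On such a set, $(s,t)$ are local coordinates. The Euclidean metric and its pullback by $\varphi$ have the forms
\[
 dt^2+\frac{\rho^2}{A(s)}\,ds^2,\qquad dt^2+\frac{\rho^2}{\widetilde A(s)}\,ds^2 .
\]
Shrink to a coordinate rectangle on which $A\neq\widetilde A$. With $v=u_s/\rho$, the eigenvalue equation reads
\begin{equation}\label{eq:helmholtz}
 \rho(u_{tt}+\lambda_1^2u)+u_t+Av_s+\tfrac12A'v=0 .
\end{equation}
It also holds with $\widetilde A$ in place of $A$. Subtracting the two equations gives
\[
 v=\alpha(s)\beta(t),\qquad \alpha=|A-\widetilde A|^{-1/2},
\]
for some function $\beta$. The last two terms of \eqref{eq:helmholtz} then sum to $\theta(s)\beta(t)$ for some function $\theta$. Differentiate \eqref{eq:helmholtz} twice in $s$, using $u_s=\rho\alpha\beta$. The result is
\begin{equation}\label{eq:ode}
 \rho(\alpha'\rho+3\alpha)(\beta''+\lambda_1^2\beta)+(3\alpha'\rho+5\alpha)\beta'+(\alpha'+\theta'')\beta=0 .
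\end{equation}
For fixed $s$, write this as
\[
 \beta''+\lambda_1^2\beta+P_s\beta'+Q_s\beta=0 .
\]
The coefficients $P_s,Q_s$ are real rational functions of $t$ that vanish at infinity. The function $P_s$ has at most two poles, and one of them is $t=-s$. So $P_s$ is not independent of $s$.

Suppose $\beta\not\equiv0$. Subtracting the equations for two suitable values of $s$ shows that $Y=\beta'/\beta$ is a real rational function. It satisfies
\[
 Y^2+\lambda_1^2=-Y'-P_sY-Q_s
\]
identically. As $t\to+\infty$ the right side is $o(1+|Y|)$, which is impossible since $\lambda_1>0$.

Hence $\beta\equiv0$, and $u$ depends only on $t$. Now \eqref{eq:helmholtz} holds for all $s$, so $u_{tt}+\lambda_1^2u=0$ and $u_t=0$. Thus $u=0$, a contradiction.
\end{proof}

Next we show that a non-isometric matching cannot also preserve an elementary function independent of $d$.

\begin{lemma}\label{lem:parallel}
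Let $\varphi:U\to\tO$ be a non-isometric matching. Suppose that $\tilde r_0\circ\varphi=r_0$ for elementary functions $r_0,\tilde r_0$ of the same kind. Then $d$ is analytic and $\nabla d=\pm\nabla r_0$ on a dense open subset of $U$.
\end{lemma}

\begin{proof}
Take $r,\tilde r$ as in Lemma \ref{lem:elementary}, and suppose that $\nabla r_0$ and $\nabla r$ are independent at some point. In the coordinates $(r_0,r)$,
\[
 \Delta=\partial_{r_0}^2+\partial_r^2+2(\nabla r_0\cdot\nabla r)\,\partial_{r_0}\partial_r+(\Delta r_0)\partial_{r_0}+(\Delta r)\partial_r .
\]
Here $\Delta r$ is $1/r$ or $0$ according to the kind of $r$, and likewise for $r_0$. The pullback of the Laplacian by $\varphi$ can therefore differ from $\Delta$ only in the mixed coefficient. It does differ, because $\varphi$ is not an isometry. Since $u$ satisfies both eigenvalue equations, $\partial_{r_0}\partial_ru=0$. Locally, then,
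\begin{equation}\label{eq:split}
 u=F_0(r_0)+F(r).
\end{equation}

After moving a constant from one summand to the other, each summand solves $(\Delta+\lambda_1^2)w=0$. So $F_0$ and $F$ are trigonometric functions or Bessel functions of order zero. The right side of \eqref{eq:split} thus extends to a solution $\hat u$ on the plane minus the centers, if any. By connectedness, $\hat u=u$ on $\Omega$ minus the centers.

Every relatively open nonempty subset of $\partial\Omega$ is nonpolar, since $\Omega$ is a drum and a polar set cannot disconnect a disk. Hence $\hat u$ vanishes on all of $\partial\Omega$ away from the centers. There are two cases.

Suppose that the nearest points $p(x)$ fill an arc of a level curve of $r$. Then $F_0(r_0)$ is constant on this arc. The function $r_0$ is not constant there, since otherwise $r_0$ and $r$ would have the same level curves. So $F_0$ is constant and $u$ is a function of $r$. Lemma \ref{lem:congruence} makes $\Omega$ radial, a contradiction.

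Otherwise $d=r=|x-O|$ locally, with $O\in\partial\Omega$, and $O$ is not a center of $r_0$. Since $u$ is bounded, $F(r)$ is a multiple of $J_0(\lambda_1r)$. So $\hat u$ is a solution near $O$, and $\hat u(O)=0$ because $O$ is not isolated in $\partial\Omega$. Its leading Taylor term at $O$ is a nonzero homogeneous harmonic polynomial of positive degree. But $\Omega$ contains a small sector at $O$ of opening greater than $\pi$, on which $\hat u>0$. No such polynomial is nonnegative on such a sector.
\end{proof}

\section{Sliding one drum over the other}\label{sec:sliding}

\begin{proposition}\label{prop:isometry}
If $\Omega$ is not radial, then every matching is the restriction of a congruence.
\end{proposition}

By Lemma \ref{lem:congruence}, it suffices to exclude a non-isometric matching $\varphi$. Suppose that one exists. Apply Lemma \ref{lem:elementary}, shrink $U$, and move both drums by isometries. We may then assume that $r\circ\varphi=r$, where
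\[
 r(x)=x_2\qquad\text{or}\qquad r(x)=|x| .
\]
Let $g_c$, $c\in\R$, be the horizontal translations in the first case and the rotations about $0$ in the second. Put $\nu=\nabla r$ and
\[
 M=\{(x,y)\in\Omega\times\tO:r(x)=r(y)\},
\]
with $(0,0)$ removed when $r=|x|$. This is a three-manifold, locally parametrized by $(x,c)\mapsto(x,g_cx)$.

We shall construct a surface $\Sigma$ of pairs with equal spectral data that encloses a region of $M$ on which $d(x)=\td(y)$. Below, $H^*_c$ is \v Cech cohomology with compact supports and coefficients in $\Z/2$. See \cite{Bre97} for its standard properties.

\subsection{A cycle of cospectral pairs}
The set
\begin{equation}\label{eq:relation}
 \cR=\{(x,y)\in\Omega\times\tO:N_x=\tN_y\}
\end{equation}
is a closed analytic subset of $\Omega\times\tO$. Indeed, the ring of analytic functions on a compact cube is Noetherian \cite{Fri67}, so locally finitely many of the equations $\Pi_\mu(x)=\widetilde\Pi_\mu(y)$ suffice.

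Let $Z=\cR\cap\{r(x)=r(y)\}$. This analytic set contains the graph of $\varphi$. By Lemma \ref{lem:rank} it contains no open subset of $M$. So $\dim Z=2$.

Let $Y\subset Z$ be a connected analytic surface. If one of its two projections has rank two somewhere, then both have rank two on a dense open subset, by Lemma \ref{lem:rank}. There $Y$ is locally the graph of a matching. If one of these matchings is an isometry, then $Y$ lies in the graph of a congruence, and that whole graph lies in $Z$.

If neither projection has rank two, then $Y$ is locally a product of two arcs. On these arcs $r$ and the spectral data are constant. By analytic continuation, $N_x$ is constant on an entire component of a level set of $r$ in $\Omega$. So $d$ is constant on that component, which must be a full circle $C$. The same holds in $\tO$, and $Y$ lies in a torus $C\times C\subset Z$. These tori form a locally finite family. Otherwise circles on which $u$ is constant would accumulate inside $\Omega$, and $u$ would be rotation invariant.

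Triangulate $Z$, compatibly with these tori and the finitely many graphs of congruences, so that the open simplices are analytic submanifolds \cite{Loj64}. By the theorem of Borel and Haefliger \cite{BH61}, the sum of the top-dimensional simplices of a real-analytic set is a locally finite cycle modulo two. From this cycle subtract the fundamental cycles of the tori and of the graphs of congruences contained in $Z$. No two of these surfaces share a triangle. Let $\Sigma$ be the support of the remaining cycle.

That cycle is nonzero, because $\varphi$ is not an isometry. Therefore
\begin{equation}\label{eq:cycle}
 H^2_c(\Sigma)\neq0 .
\end{equation}
Moreover, a dense subset of $\Sigma$ is covered by graphs of non-isometric matchings that preserve $r$.

\subsection{Pairs with the same nearest-point direction}
Let $A_\pm$ be the set of $x\in\Omega$ such that
\[
 x\pm d(x)\nu(x)\in\partial\Omega .
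\]
When $r=|x|$ we require $x\neq0$, and in $A_-$ we also require $d(x)\leq|x|$. Define $\widetilde A_\pm$ in the same way, and put
\[
 E_\pm=\{(x,y)\in M:x\in A_\pm,\ y\in\widetilde A_\pm,\ d(x)=\td(y)\}.
\]
If $r=|x|$ and $d(0)=\td(0)>0$, add the point $(0,0)$ to $E_+$. Let $E=E_+\cup E_-$. We regard $r$ and $d$ as functions on $E$. The sets $E_\pm\cap\{d\geq\varepsilon\}$ are compact.

We claim that
\begin{equation}\label{eq:contained}
 \Sigma\subset E .
\end{equation}
By Lemma \ref{lem:parallel}, for $(x,y)$ in a dense subset of $\Sigma$ we have $d=\sigma r+a$ near $x$ and $\td=\sigma r+a$ near $y$, with the same sign $\sigma$ and constant $a$. If $r=|x|$ and $\sigma=1$, the inequality $b\geq0$ gives $d\leq r$. Hence $(x,y)\in E_{-\sigma}$, and \eqref{eq:contained} follows by taking closures.

\begin{lemma}\label{lem:acyclic}
We have $H^2_c(E)=0$.
\end{lemma}

\begin{proof}
By the Mayer--Vietoris sequence, it suffices to show that $H_c^2(E_\pm)=0$ and $H^1_c(E_+\cap E_-)=0$. We use the following consequence of the K\"unneth formula. If each of $S,\widetilde S$ is a compact proper subset of a line or circle, then
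\begin{equation}\label{eq:product}
 H^1(S\times\widetilde S)=0 .
\end{equation}

\emph{The sets $E_\pm$.} Move both points towards their nearest boundary points:
\[
 \Theta\bigl((x,y),\tau\bigr)=\bigl(x\pm\tau d(x)\nu(x),\ y\pm\tau d(x)\nu(y)\bigr),\qquad0\leq\tau<1 .
\]
This multiplies $d$ by $1-\tau$. Unless the set contains the added point, $\Theta:E_\pm\times[0,1)\to E_\pm$ is a proper map that restricts to the identity at $\tau=0$. The identity of $H_c^*(E_\pm)$ then factors through $H^*_c(E_\pm\times[0,1))=0$.

Suppose that $(0,0)$ was added to $E_+$. We have $r+d\geq d(0)$ on $E_+$, with equality on the closed subset
\[
 K=\{(\tau p,\tau q):0\leq\tau<1,\ p\in S,\ q\in\widetilde S\}.
\]
Here $S$ and $\widetilde S$ are the sets of boundary points nearest to $0$. Neither is a full circle, since neither drum is a disk. So $H^2_c(K)=H^1(S\times\widetilde S)=0$. The map $\Theta$ preserves $r+d$, so the preceding argument gives $H_c^*(E_+\setminus K)=0$. Hence $H^2_c(E_+)=0$.

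\emph{The intersection.} For $x,z$ in a compact subset of $A_\pm$,
\[
 d(z)\leq|z-x\mp d(x)\nu(x)|=d(x)\mp\bigl(r(z)-r(x)\bigr)+O(|z-x|^2).
\]
Exchanging $x$ and $z$, we see that $d\pm r$ varies by $O(|z-x|^2)$. On compact subsets of $A_+\cap A_-$, therefore,
\[
 |r(z)-r(x)|+|d(z)-d(x)|\leq C|z-x|^2 .
\]
So $A_+\cap A_-$ is locally contained in a Lipschitz graph over a level curve of $r$, and its image under $(r,d)$ has Hausdorff dimension at most $1/2$.

Consequently the proper map $(r,d):E_+\cap E_-\to\R\times(0,\infty)$ has an image of topological dimension zero. Its fibers are products $S\times\widetilde S$ of compact subsets of a level curve of $r$. If a factor were a full circle of radius $r$, the corresponding drum would be the region between the radii $r-d$ and $r+d$. That region is an annulus or a punctured disk, and both are excluded. So the fibers satisfy \eqref{eq:product}, and the Leray spectral sequence gives $H^1_c(E_+\cap E_-)=0$.
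\end{proof}

\subsection{The enclosed region}

\begin{proof}[Proof of Proposition \ref{prop:isometry}]
Adjoin to $\Sigma$ the added point of $E_+$, if there is one. This does not affect \eqref{eq:cycle}. The exact sequence
\[
 H^2_c(E)\longrightarrow H^2_c(\Sigma)\longrightarrow H^3_c(E\setminus\Sigma)
\]
and Lemma \ref{lem:acyclic} show that $H^3_c(E\setminus\Sigma)\neq0$. The set $E\setminus\Sigma$ is closed in the three-manifold $M\setminus\Sigma$, and a proper closed subset of a connected three-manifold has $H^3_c=0$. Hence $E$ contains an entire component $D$ of $M\setminus\Sigma$.

For all $c$ in some interval, the open set
\[
 W_c=\{x\in\Omega:(x,g_cx)\in D\}
\]
is nonempty. On $W_c$ consider the bounded function $w=u-\tu\circ g_c$, which solves $(\Delta+\lambda_1^2)w=0$. Since $D\subset E$, we have $d=\td\circ g_c$ on $\overline{W_c}$.

Let $x\in\partial W_c$ with $x\neq0$. If $d(x)>0$, then $(x,g_cx)$ lies in $M$ and on the boundary of $D$. So it lies in $\Sigma\cap M\subset\cR$, and $w(x)=0$. If $d(x)=0$, then $x\in\partial\Omega$ and $g_cx\in\partial\tO$. Outside a polar set of such points, both ground states tend to zero.

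Thus $w$ tends to zero q.e.\ on $\partial W_c$. By \eqref{eq:multiple}, $\tu\circ g_c$ is a multiple of $u$ on $W_c$. Lemma \ref{lem:congruence} shows that $g_c$ is a congruence for every $c$ in an interval. This is impossible, since $\Omega$ is not radial.
\end{proof}

\section{The exceptional set}\label{sec:exceptional}

We use the basic properties of subanalytic sets from \cite{BM88}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Remove from the analytic set \eqref{eq:relation} the finitely many graphs of congruences. What remains is a semianalytic set $\cR_0$, whose projection to $\Omega$ is $X$. Since $d(x)=\td(y)$ on $\cR$, the projection $\cR\to\Omega$ is proper. Hence $X$ is subanalytic in $\Omega$.

Suppose that $\dim X=2$. By Sard's theorem, the projection has rank two at some point of some stratum of $\cR_0$. So $\cR_0$ contains the graph of an analytic map $\varphi$ defined on an open subset of $\Omega$. Since $\widetilde\Pi_\mu\circ\varphi=\Pi_\mu$, Lemma \ref{lem:rank} shows that $\varphi$ is a diffeomorphism on a smaller connected open set. There it is a matching, and so agrees with a congruence by Proposition \ref{prop:isometry}. This contradicts the definition of $\cR_0$.
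\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Omega$ is not radial, apply Theorem \ref{thm:two} with $\tO=\Omega$ and stratify $X$.

If $\Omega$ is radial, we may take $X=\emptyset$. In a disk, $d(x)$ determines $x$ up to rotation. The same is true on the middle circle of an annulus. Elsewhere in an annulus, $b<1$ when the inner circle is nearer and $b>1$ when the outer circle is nearer. So Lemma \ref{lem:distance} again determines $x$ up to rotation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knock}]
Suppose that two drums have the same set of counting functions. If one of them is not radial, Theorem \ref{thm:two} provides a congruence. If both are radial, use Lemma \ref{lem:distance} at points with small $d$. Near an outer circle of radius $R$ we have $b=R/(R-d)$, and near an inner circle of radius $R$ we have $b=R/(R+d)$. So the two drums have the same radii.
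\end{proof}

\section{A point on the rim}\label{sec:rim}

We now prove Theorem \ref{thm:rim}. In this section $x,y$ are Cartesian coordinates in which $p=0$ and $\Omega$ is locally $\{y>f(x)\}$, with Taylor series
\[
 f\sim\sum_{a\geq2}f_ax^a .
\]
We give $f_a$ the weight $a-1$.

\subsection{Local invariants}
Let $\Lambda_m$ be the Dirichlet-to-Neumann operator of $-\Delta+m^2$. Eigenfunction expansion gives
\begin{align*}
 -\partial_{m^2}\Lambda_m^{-1}(p,p)&=\int(\lambda^2+m^2)^{-2}\,dB_p(\lambda)&&\text{(Neumann)},\\
 -\tfrac12\partial_{m^2}^2\Lambda_m(p,p)&=\int(\lambda^2+m^2)^{-3}\,dB_p(\lambda)&&\text{(Dirichlet)}.
\end{align*}

The operator $\Lambda_m$ is a classical elliptic pseudodifferential operator of order one with parameter $m$. Its symbol is computed by the factorization of \cite{LU89}, with $m$ treated as an extra cotangent variable. That recursion uses only products, derivatives, and division by the principal symbol, which at $p$ is $\omega=(\xi^2+m^2)^{1/2}$.

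Both operators on the left above have order $-3$. Integrating their symbols in $\xi$ gives in each case an expansion $\sum_{w\geq0}c_wm^{-2-w}$ as $m\to\infty$. The coefficient $c_w$ is determined by $B_p$. It is a universal polynomial in the $f_a$, homogeneous of weight $w$ by scaling. Since it is unchanged under $x\mapsto-x$, each of its monomials has an even number of factors of odd index.

\begin{proposition}\label{prop:coefficients}
For either boundary condition, the following hold.
\begin{enumerate}
\item If $a\geq2$ is even, then $f_a$ has nonzero coefficient in $c_{a-1}$.
\item If $a,b\geq3$ are odd, then $f_af_b$ has nonzero coefficient in $c_{a+b-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By universality we may compute on $\{y>\varepsilon f(x)\}$ with $f\in C_c^\infty(\R)$, and expand the symbols in $\varepsilon$. We measure flux per unit $dx$, which agrees with arclength at $p$. The solutions $e^{ix\xi-\omega y}$ give
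\[
 \Lambda_m\bigl(e^{ix\xi-\varepsilon\omega f}\bigr)=(\omega+i\varepsilon\xi f')\,e^{ix\xi-\varepsilon\omega f}.
\]
Put $W=(m^2-\partial_x^2)^{1/2}$ and $T=\partial_xf\partial_x-m^2f$. Comparing powers of $\varepsilon$, as in \cite{CS93}, yields
\begin{align*}
 \Lambda_m={}&W+\varepsilon(WfW+T)\\
 &+\varepsilon^2\bigl(WfWfW-\tfrac12W^2f^2W-\tfrac12Wf^2W^2\bigr)+\cdots,\\
 \Lambda_m^{-1}={}&W^{-1}-\varepsilon(W^{-1}TW^{-1}+f)+\varepsilon^2\,W^{-1}TW^{-1}TW^{-1}\\
 &+\varepsilon^2\bigl(fTW^{-1}+W^{-1}Tf+\tfrac12f^2W+\tfrac12Wf^2\bigr)+\cdots.
\end{align*}

Apply the symbol composition formula at $x=0$ and extract the monomials in the statement. The resulting symbols are integrable in $\xi$ before any differentiation in $m^2$. Only the first operator at each order in $\varepsilon$ contributes to the integral. For the others, the symbol either vanishes or is the $\xi$-derivative of a function tending to zero at infinity.

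The integrals are multiples of $m^{-w}$ in the Neumann case and of $m^{2-w}$ in the Dirichlet case. Since $w$ is odd or at least four, differentiation in $m^2$ multiplies them by nonzero constants. We may therefore omit this differentiation and set $m=1$.

The convolution kernel of $W^{-1}$ is $k(x)=K_0(|x|)/\pi$. Let $\phi_a$ be $x^a$ times the convolution kernel of $W$, so that
\[
 \phi_a(x)=-\frac{x^aK_1(|x|)}{\pi|x|},\qquad\widehat\phi_a=(i\partial_\xi)^a\omega .
\]
Bessel's equation gives $(x^ak')'-x^ak=(a-1)\phi_a$. Up to nonzero factors, the coefficients in question are thus
\[
\begin{array}{c|cc}
 &f_a\ \ (a\text{ even})&f_af_b\ \ (a,b\text{ odd})\\ \hline
 \text{Neumann}&\ip{\phi_a}{k}&\ip{W^{-1}\phi_a}{\phi_b}\\
 \text{Dirichlet}&\int\omega\,\omega^{(a)}\,d\xi&\ip{W\phi_a}{\phi_b}
\end{array}
\]

For even $a$ we have $\phi_a\leq0$ and $k>0$, so $\ip{\phi_a}{k}\neq0$. The integral $\int\omega\,\omega^{(a)}$ equals $\int\omega^{-2}$ for $a=2$. For even $a\geq4$, integration by parts turns it into $\pm\int(\omega^{(a/2)})^2$. This proves (1).

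On odd functions, $W^{-1}$ has the kernel $k(x-x')-k(x+x')$, which is positive for $x,x'>0$. This proves (2) in the Neumann case.

For the Dirichlet case, assume $a\leq b$. By Lemma \ref{lem:sign} below, there is $x_0\geq0$ such that the even function $\phi_aW\phi_a$ is nonpositive for $|x|<x_0$ and positive for $|x|>x_0$. Since $\phi_b=x^{b-a}\phi_a$ and $b-a$ is even, we get $\ip{W\phi_a}{\phi_b}>0$ at once if $x_0=0$. If $x_0>0$, then
\[
 \ip{W\phi_a}{\phi_b}\geq x_0^{\,b-a}\ip{W\phi_a}{\phi_a}>0,
\]
because $W$ is a positive operator.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $a\geq3$ be odd. Then $W\phi_a$ has at most one zero on $(0,\infty)$, counted with multiplicity, and it is negative for large $x$.
\end{lemma}

\begin{proof}
Put $z=1+i\xi$, so that $\omega^2=z(2-z)$. The Fourier transform of $W\phi_a$ is $\omega(-\partial_z)^a\omega$. This is a rational function vanishing at infinity, with poles at $z=0$ and $z=2$. Write $(1-\tau)^{1/2}=\sum_j\alpha_j\tau^j$, where $\alpha_0=1$ and $\alpha_j<0$ for $j\geq1$. Then $\omega=\sqrt2\sum_j\alpha_j2^{-j}z^{j+1/2}$, and the principal part at $z=0$ is
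\[
 -\frac2\pi\sum_{n=0}^{a-2}2^{-n}S_nz^{n+1-a},
\]
where
\[
 S_n=\sum_{j=0}^n(-1)^j\alpha_j\alpha_{n-j}\gamma_j,\qquad
 \gamma_j=\Gamma(j+\tfrac32)\,\Gamma(a-j-\tfrac12).
\]
For $x>0$, therefore,
\[
 W\phi_a(x)=-\frac2\pi e^{-x}\sum_{n=0}^{a-2}2^{-n}S_n\frac{x^{a-2-n}}{(a-2-n)!}.
\]
We have $S_0>0$. By Descartes' rule of signs, it suffices to show that $S_n\leq0$ for $1\leq n\leq a-2$.

The sequence $\gamma_0,\ldots,\gamma_{a-2}$ is log-convex and symmetric. Since $a-2$ is odd, symmetry gives $S_{a-2}=0$. Log-convexity gives $\gamma_j\leq\gamma_1$ for $1\leq j\leq a-3$. Squaring the series for $(1-\tau)^{1/2}$ shows that $\sum_{0<j<n}\alpha_j\alpha_{n-j}\leq2|\alpha_n|$. Hence
\[
 S_n\leq|\alpha_n|(3\gamma_1-\gamma_0),\qquad1\leq n\leq a-3 .
\]
Since $\gamma_1/\gamma_0=3/(2a-3)$, this is negative for $a\geq7$. For $a=5$ we have directly
\[
 S_1=\tfrac12(\gamma_1-\gamma_0)<0,\qquad S_2=-\tfrac18(\gamma_0+2\gamma_1+\gamma_2)<0 .
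\]
For $a=3$ there is nothing more to check.
\end{proof}

\subsection{Recovering the boundary}

\begin{proof}[Proof of Theorem \ref{thm:rim}]
Let $(f_a)$ and $(\tilde f_a)$ be the two sequences of Taylor coefficients. They give the same value to every $c_w$. For even $n$, the invariant $c_{n-1}$ is a nonzero multiple of $f_n$ plus a polynomial in coefficients of lower index. If all coefficients of odd index vanish in both sequences, induction shows that the sequences agree.

Otherwise let $a$ be the least odd index at which one of the sequences is nonzero. Let $b\geq a$ be odd, and suppose that the coefficients of odd index less than $b$ agree. Consider a monomial of some $c_w$ that has a factor of odd index at least $b$ and does not vanish on both sequences. It has a second factor of odd index at least $a$. So its weight is at least $a+b-2$, with equality only for $f_af_b$.

The invariants $c_{n-1}$ with $n$ even and $n\leq a+b-2$ contain no such monomial. They show successively that $f_n=\tilde f_n$ for these $n$. The invariant $c_{a+b-2}$ and Proposition \ref{prop:coefficients}(2) then give
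\[
 f_af_b=\tilde f_a\tilde f_b .
\]
For $b=a$ this says that $f_a=\pm\tilde f_a\neq0$. After reflecting one domain if necessary, we have $f_a=\tilde f_a$. Induction on $b$ now shows that all coefficients agree, which is the first assertion.

If the domains are simply connected with analytic boundary, then their boundaries are closed connected analytic curves that share an arc. The curves therefore coincide, and so do the domains.
\end{proof}

\begin{thebibliography}{BCDS94}

\bibitem[ABE12]{ABE12} W. Arendt, M. Biegert, and A. F. M. ter Elst, \emph{Diffusion determines the manifold}, J. Reine Angew. Math. \textbf{667} (2012), 1--25.

\bibitem[BCDS94]{BCDS94} P. Buser, J. Conway, P. Doyle, and K.-D. Semmler, \emph{Some planar isospectral domains}, Internat. Math. Res. Notices (1994), no. 9, 391--400.

\bibitem[BH61]{BH61} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.

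\bibitem[BM88]{BM88} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[Bre97]{Bre97} G. E. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem[CG11]{CG11} Y. Colin de Verdi\`ere and V. Guillemin, \emph{A semi-classical inverse problem I: Taylor expansions}, in Geometric aspects of analysis and mechanics, Birkh\"auser, 2011.

\bibitem[CS93]{CS93} W. Craig and C. Sulem, \emph{Numerical simulation of gravity waves}, J. Comput. Phys. \textbf{108} (1993), 73--83.

\bibitem[DMS26]{DMS26} T. Dixon, A. Miah, N. Safronov, S. Snyder, A. Vakaryuk, and E. Wyman, \emph{(Not) hearing where certain triangular drums are struck}, arXiv:2607.10556.

\bibitem[FKX26]{FKX26} S. Fan, S.-L. Kong, and Y. Xi, \emph{Hidden symmetries and echolocation}, arXiv:2611.20007.

\bibitem[Fri67]{Fri67} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

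\bibitem[GWW92]{GWW92} C. Gordon, D. Webb, and S. Wolpert, \emph{Isospectral plane domains and surfaces via Riemannian orbifolds}, Invent. Math. \textbf{110} (1992), 1--22.

\bibitem[HZ21]{HZ21} H. Hezari and S. Zelditch, \emph{Centrally symmetric analytic plane domains are spectrally determined in this class}, arXiv:2104.08534.

\bibitem[Kac66]{Kac66} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), 1--23.

\bibitem[KL26]{KL26} C. A. Kratz and J. J. Langford, \emph{Exit times for Brownian motion and location detection}, arXiv:2609.00209.

\bibitem[Loj64]{Loj64} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 449--474.

\bibitem[LU89]{LU89} J. M. Lee and G. Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

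\bibitem[Mar86]{Mar86} V. A. Marchenko, \emph{Sturm--Liouville operators and applications}, Birkh\"auser, 1986.

\bibitem[Ran95]{Ran95} T. Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem[vdB89]{vdB89} M. van den Berg, \emph{Heat equation and the principle of not feeling the boundary}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{112} (1989), 257--262.

\bibitem[WWX26]{WWX26} X. Wang, E. L. Wyman, and Y. Xi, \emph{Hearing the shape of a drum by knocking around}, arXiv:2407.18797.

\bibitem[WX23]{WX23} E. L. Wyman and Y. Xi, \emph{Can you hear your location on a manifold?}, arXiv:2304.04659.

\bibitem[Zel09]{Zel09} S. Zelditch, \emph{Inverse spectral problem for analytic domains, II: $\Z_2$-symmetric domains}, Ann. of Math. \textbf{170} (2009), 205--269.

\end{thebibliography}
\end{document}
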